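\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\fire}[1]{[#1\rangle}
\newcommand{\up}{{\uparrow}}
\newcommand{\Lang}{\mathcal{L}(N,M_0,M_f)}
\newcommand{\tc}{\mathit{tc}}

\title{On Counting the Upward Closures of a Petri Net}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atig, Meyer, Muskalla, and Saivasan proved that a finite state automaton for the upward closure of a Petri net coverability language can be built in doubly-exponential time.
We give a short, self-contained proof of this theorem.
Where Rackoff's technique cuts a computation in two and shortens the pieces, we count languages: a net has few different upward closures as its initial marking varies, and a minimal computation never meets the same one twice.
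For a net with $\ell$ places and numbers bounded by $m$, the automaton has at most $(\ell m+1)^{\ell 2^{\ell}}$ states.
The same method gives the exponential bound for BPP nets without the use of unfoldings.
\end{abstract}

\section{Introduction}

A labeled Petri net with an initial and a final marking defines a coverability language, which collects the labels of the computations that lead from the initial marking to a marking at least as large as the final one.
Such a language need not be regular.
Its \emph{upward closure}, the set of words that contain one of its members as a scattered subword, always is~\cite{Higman,Haines}.

Atig, Meyer, Muskalla, and Saivasan~\cite[Section~3.1]{AMMS} showed that a finite state automaton (FSA) for this closure can be constructed in doubly-exponential time.
The difficulty is to bound the computations needed to produce \emph{all} minimal words, and not only the shortest covering computation.
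Their proof extends Rackoff's induction~\cite{Rackoff}.
It distinguishes whether or not a computation ever reaches a large token count, cuts the computation at the first such moment, removes cycles from the prefix, and replaces the suffix by a shorter one, while keeping the label a subword of the original.

We prove the theorem without this decomposition, by running the induction on a different quantity.
To each marking $M$ we attach the upward closure $U(M)$ of the set of transition sequences that cover the final marking from $M$, and we ask \emph{how many different sets $U(M)$ there are}.
Two observations suffice.
First, along a subword-minimal covering computation these sets are pairwise different, so few closures imply short computations.
Second, short computations cannot tell a large token count from an infinite one, so short computations imply few closures when one more place is taken into account.
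The first observation is a single pigeonhole argument for the entire computation and uses nothing specific to Petri nets.
The second only compares two starting markings.

The first observation also applies to BPP nets, where the closures can be counted directly.
This replaces the separate argument by unfoldings in~\cite[Section~3.2]{AMMS}.
For completeness, we include the known matching lower bounds.
The results of~\cite{AMMS} on downward closures and on inclusion problems are not our subject.

In the table below, $n$ is the size of the instance in binary, $\ell$ the number of places, $m$ the largest number in the instance, and $c=\ell m+1$.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l||c|c}
 & Petri nets & BPP nets\\ \hline\hline
Closures of markings, at most & $c^{2^\ell-1}$ & $c^{\ell}$\\ \hline
States of the FSA, at most & $c^{\ell 2^\ell}\le 2^{2^{O(n)}}$ & $c^{\ell(\ell+1)}\le 2^{O(n^3)}$\\ \hline
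Bound stated in~\cite{AMMS} & $2^{2^{\mathrm{poly}(n)}}$ & $2^{\mathrm{poly}(n)}$
\end{tabular}
\end{center}

\paragraph*{Related Work}
The closest work is~\cite{AMMS}, whose proof bounds the relevant computations by $2^{2^{O(n\log n)}}$.
As reported there, a subword version of Rackoff's bound was stated earlier in~\cite{LPS}.
From Rackoff~\cite{Rackoff} we keep the induction over the number of places that are taken into account, and the observation that a place with many tokens cannot block a short computation.

K\"unnemann et al.~\cite{KMSSW} obtained the optimal form of Rackoff's bound on shortest covering computations.
They sort the entries of a marking and give each position its own threshold.
Their \emph{thin} configurations are related to Leroux's extractors~\cite{Leroux}.
We borrow this device in Lemma~\ref{lem:count}, and the better exponent is owed to it.
Their proof again cuts the computation, at the first configuration that is not thin, and the recent extension to geometric dimension~\cite{CGOSZ} also follows Rackoff's scheme.
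Lazi\'c and Schmitz~\cite{LS} and Schmitz and Sch\"utze~\cite{SS} instead bound shortest computations by analyzing descending chains of downward-closed sets of markings.
The product that ends our count resembles the count of thin ideals in~\cite{SS}.

Identifying configurations that have the same language is the idea of Myhill and Nerode.
Our contribution is to apply it to upward closures and to make the number of classes the subject of the induction.
We are not aware of an earlier proof that does so.

\section{Preliminaries}

\paragraph*{Languages and Closures}
We write $u\preceq v$, and call $u$ a \emph{subword} of $v$, if $u$ is a not necessarily contiguous subsequence of $v$.
The subword is \emph{proper} if $u\neq v$.
For a language $L$ over an alphabet $\Gamma$, let $L\up=\{v\in\Gamma^*\mid u\preceq v\text{ for some }u\in L\}$.

\paragraph*{Finite State Automata}
As in~\cite{AMMS}, an FSA is non-deterministic and may have $\varepsilon$-transitions.
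Its size is the number of states plus the number of letters.

\paragraph*{Petri Nets}
A \emph{Petri net} $N=(\Sigma,P,T,F,\lambda)$ has finite sets of letters $\Sigma$, places $P$, and transitions $T$, arc weights $F\colon (P\times T)\cup(T\times P)\to\N$, and labels $\lambda\colon T\to\Sigma\cup\{\varepsilon\}$.
We extend $\lambda$ to a morphism on $T^*$.
The net is a \emph{BPP net} if $\sum_{p}F(p,t)\le 1$ for all $t\in T$.

An \emph{$\omega$-marking} is a map $M\colon P\to\N\cup\{\omega\}$, where $\omega$ exceeds every number and is unchanged by adding or subtracting one.
Its \emph{rank} is the number of its finite entries.
A \emph{marking} has only finite entries, and their sum is denoted by $\tc(M)$.
We compare $\omega$-markings entry by entry.
We write $M\fire{t}M'$ if $M(p)\ge F(p,t)$ and $M'(p)=M(p)-F(p,t)+F(t,p)$ for all $p\in P$, and extend this notation to sequences.
Firing does not change the rank.

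An \emph{instance} $(N,M_0,M_f)$ is a net with two markings.
A sequence $\sigma\in T^*$ \emph{covers from} an $\omega$-marking $M$ if $M\fire{\sigma}M'\ge M_f$ for some $M'$.
It is \emph{minimal for} $M$ if it covers from $M$ and none of its proper subwords does.
Every sequence that covers from $M$ has a subword that is minimal for $M$, namely a shortest subword that still covers.
The language of the instance is
\[
  \Lang=\{\lambda(\sigma)\mid \sigma\text{ covers from }M_0\}\ .
\]

Throughout, $\ell=|P|$, the number $m$ is the maximum of $1$ and all values of $F$, $M_0$, and $M_f$, and
\[
  c=\ell m+1\ .
\]
We assume $\ell\ge1$, since otherwise $\Lang\up=\Sigma^*$.
The size $n$ of the instance is measured with numbers in binary.
All we use is that $|\Sigma|,|T|,\ell\le n$ and $m\le 2^n$, so that $c\le 2^{2n}$.

\section{Upward Closures}

The task is the following, first for arbitrary nets and then for BPP nets.

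\begin{center}
\fbox{\begin{tabular}{ll}
\multicolumn{2}{l}{\textbf{Upward closure construction}}\\
Input: & An instance $(N,M_0,M_f)$.\\
Output: & An FSA that accepts $\Lang\up$.
\end{tabular}}
\end{center}

\subsection{Petri Nets}

\paragraph*{Upper Bound}
Let $(N,M_0,M_f)$ be an instance of size $n$.

\begin{theorem}\label{thm:main}
An FSA for $\Lang\up$ with at most $c^{\ell 2^\ell}$ states can be constructed in time $2^{2^{O(n)}}$.
In particular, its size is at most $2^{2^{O(n)}}$.
\end{theorem}

As in~\cite{AMMS}, a bound on the length of minimal sequences allows us to use a finite part of the state space as the automaton.

\begin{lemma}\label{lem:fsa}
Suppose we are given $k\ge1$ such that all sequences minimal for $M_0$ have length less than $k$.
Then an FSA for $\Lang\up$ with $(mk+1)^\ell$ states can be constructed in time polynomial in $n$ and the number of states.
\end{lemma}

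\begin{proof}
The states are the markings with all entries at most $mk$.
The initial state is $M_0$, and $M$ is final if $M\ge M_f$.
Each step $M\fire{t}M'$ between two states gives an edge labeled $\lambda(t)$.
In addition, every state has a loop for every letter.

Omitting the additional loops from an accepting run leaves a covering computation, so every accepted word is in $\Lang\up$.
Conversely, let $\lambda(\sigma)\preceq w$, where $\sigma$ covers from $M_0$.
Take $\tau\preceq\sigma$ minimal for $M_0$.
While $\tau$ is fired, no entry exceeds $m+m|\tau|\le mk$, so the automaton accepts $\lambda(\tau)$.
Since $\lambda(\tau)\preceq\lambda(\sigma)\preceq w$, the loops let it accept $w$.
\end{proof}

The substance of the theorem is the length bound.

\begin{proposition}\label{prop:short}
Every sequence that is minimal for $M_0$ has length less than $c^{2^\ell-1}$.
\end{proposition}

To prove it, we define the \emph{closure} of an $\omega$-marking $M$ as
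\[
  U(M)=\{\sigma\in T^*\mid\sigma\text{ covers from }M\}\up\ .
\]
This is a language over $T$, so labels play no role in it.
It is also the upward closure of the set of sequences minimal for $M$.
Additional tokens never disable a transition, so $M\le M'$ implies $U(M)\subseteq U(M')$.
The quantity we bound is
\[
  k_i=\text{the number of different sets $U(M)$, where $M$ has rank at most $i$.}
\]
Clearly $k_i\ge1$. That $k_i$ is finite is part of Lemma~\ref{lem:count}.

\begin{example}
The following net is used in~\cite{AMMS} to show that shortest computations can miss minimal words.
It has places $p,q,r$ and transitions $\alpha\colon p\to p+q$, $\beta\colon p+q\to r$, and $\gamma\colon p\to r$, written as consumed tokens $\to$ produced tokens.
Let $M_f=(0,0,1)$.
The sequence $\alpha\beta$ is minimal for $(1,0,0)$, although $\gamma$ is shorter.
It passes through three different closures:
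\[
  U(1,0,0)=\{\alpha\beta,\gamma\}\up,\qquad
  U(1,1,0)=\{\beta,\gamma\}\up,\qquad
  U(0,0,1)=T^*.
\]
The infinitely many markings $(1,j,0)$ with $j\ge1$ all share the second one.
\end{example}

\begin{lemma}\label{lem:distinct}
Let $\sigma=t_1\ldots t_s$ be minimal for $M$, with $M=K_0\fire{t_1}K_1\cdots\fire{t_s}K_s$.
Then $U(K_0),\ldots,U(K_s)$ are pairwise different.
In particular, $|\sigma|<k_i$ if $M$ has rank at most $i$.
\end{lemma}

\begin{proof}
Let $g<h$. The suffix $t_{h+1}\ldots t_s$ belongs to $U(K_h)$.
If it belonged to $U(K_g)$, one of its subwords $\tau$ would cover from $K_g$.
Then $t_1\ldots t_g\tau$ would be a proper subword of $\sigma$ that covers from $M$, contradicting minimality.
For the last claim, note that $K_0,\ldots,K_s$ all have the rank of $M$.
\end{proof}

\begin{lemma}\label{lem:count}
$k_i\le c^{2^i-1}$ for all $0\le i\le\ell$.
\end{lemma}

\begin{proof}
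Assume the bound for all $j<i$.
Take a closure counted by $k_i$ and write it as $U(M)$, where the rank $r\le i$ of $M$ is as small as possible.
List the places with finite entries as $p_0,\ldots,p_{r-1}$ so that $M(p_0)\le\dots\le M(p_{r-1})$.
We claim that
\begin{equation}\label{eq:small}
  M(p_j)<mk_j\qquad\text{for all }j<r\ .
\end{equation}
Suppose this fails for $j$.
Obtain $M'$ from $M$ by setting $p_j,\ldots,p_{r-1}$ to $\omega$, so that $M'$ has rank $j$.
Let $\sigma$ be minimal for $M'$. By Lemma~\ref{lem:distinct}, $|\sigma|<k_j$.
Each place on which $M$ differs from $M'$ has at least $mk_j$ tokens in $M$ and loses at most $m$ per step of $\sigma$.
It therefore always keeps at least $m$ tokens, which is enough for every transition and for $M_f$.
So $\sigma$ also covers from $M$.
This shows $U(M')\subseteq U(M)$, and equality follows from $M\le M'$.
As $j<r$, this contradicts the choice of $M$.

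Now $M$ is determined by giving, for each $j<i$, either the pair $(p_j,M(p_j))$ or the information that $j\ge r$.
By~\eqref{eq:small}, there are at most $\ell mk_j+1\le ck_j\le c^{2^j}$ options for index $j$. Hence
\[
  k_i\le\prod_{j<i}c^{2^j}=c^{2^i-1}\ .
\]
This includes the case $i=0$, where the product is empty and $M=(\omega,\ldots,\omega)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short} and Theorem~\ref{thm:main}]
The proposition follows from Lemmas~\ref{lem:distinct} and~\ref{lem:count} with $i=\ell$.
For the theorem, apply Lemma~\ref{lem:fsa} with $k=c^{2^\ell-1}$.
The number of states is $(mk+1)^\ell\le(ck)^\ell=c^{\ell2^\ell}\le 2^{2n^2 2^n}$.
\end{proof}

The sets $U(M)$ and the numbers $k_i$ occur only in the analysis.
The algorithm never computes them.

\paragraph*{Lower Bound}
That Theorem~\ref{thm:main} is optimal is derived in~\cite{AMMS} from Lipton's construction~\cite{Lipton}.
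We spell out a suitable net.
It is a directed version of the counting construction of Mayr and Meyer~\cite{MM}, and we claim no novelty for it.

\begin{lemma}\label{lem:lower}
For all $h\ge0$ and $m\ge2$, there is an instance with $12h+5$ places, $O(h+1)$ transitions, and largest number $m$ whose language is $\{a^{m^{2^h}}\}$.
\end{lemma}

\begin{proof}
The net has levels $0,\ldots,h$.
Level $i$ is a procedure that starts in $s_i$, ends in $f_i$, and performs $e_i=m^{2^i}$ \emph{ticks}.
Level $0$ has control places $s_0,u_0,f_0$, counters $x_0,x_0'$, and transitions
\[
  s_0\to u_0+m\,x_0,\qquad
  u_0+x_0\to u_0+x_0'\ \ \text{(tick)},\qquad
  u_0+m\,x_0'\to f_0\ .
\]
Level $i\ge1$ has control places $s_i,u_i,v_i,f_i$, waiting places $A_i,B_i,C_i,D_i$, and counters $x_i,x_i',y_i,y_i'$.
Its tick is $v_i+x_i\to v_i+x_i'$, and it calls level $i-1$ in four ways:
\[
\begin{array}{l|l|l}
\text{call} & \text{return} & \text{extra effect of a tick of level }i-1\\ \hline
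s_i\to A_i+s_{i-1} & A_i+f_{i-1}\to u_i & \text{produce a token on }y_i\\
u_i+y_i\to y_i'+B_i+s_{i-1} & B_i+f_{i-1}\to v_i & \text{produce a token on }x_i\\
v_i\to C_i+s_{i-1} & C_i+f_{i-1}\to u_i & \text{consume a token from }x_i'\\
u_i\to D_i+s_{i-1} & D_i+f_{i-1}\to f_i & \text{consume a token from }y_i'
\end{array}
\]
The last column means that the tick of level $i-1$ is replaced by four copies, one per row.
Each copy also consumes and restores the token on the waiting place of its row, and has the stated extra effect.
The tick of level $h$ is labeled $a$, and all other transitions are labeled $\varepsilon$.
The markings $M_0$ and $M_f$ consist of one token on $s_h$ and on $f_h$, respectively.

In every reachable marking there is exactly one control token, each level above it has one waiting token, and there are no other waiting tokens.
Calls are thus properly nested.
We show by induction that a completed call of level $i$ that starts with the counters of levels $0,\ldots,i$ empty performs exactly $e_i$ ticks of level $i$ and leaves these counters empty.

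For $i=0$, all $m$ tokens have to be moved from $x_0$ to $x_0'$.
Let $i\ge1$ and $e=e_{i-1}$.
The transitions of level $i$ do not touch lower counters, so the hypothesis applies to each subcall in turn.
The first subcall puts $e$ tokens on $y_i$.
Each round from $u_i$ back to $u_i$ moves one token from $y_i$ to $y_i'$, puts $e$ tokens on $x_i$, and takes $e$ tokens from $x_i'$.
So the round has exactly $e$ ticks and leaves $x_i$ and $x_i'$ empty.
The last subcall takes $e$ tokens from $y_i'$.
So there are exactly $e$ rounds, $y_i$ and $y_i'$ end empty, and the number of ticks is $e^2=e_i$.

By the same induction, this schedule can be executed whenever the caller's counter from which the ticks consume, if there is one, holds $e_i$ tokens.
Level $h$ has no caller, and nothing is enabled once $f_h$ is marked.
Hence the language is $\{a^{e_h}\}$.
\end{proof}

A shortest accepting run of an FSA repeats no state, so every FSA for the upward closure of this language has more than $m^{2^h}$ states.
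Together with Theorem~\ref{thm:main}, the worst-case number of states is $m^{2^{\Theta(\ell)}}$ for $m\ge2$.

\subsection{BPP Nets}

\paragraph*{Upper Bound}
Now let $N$ be a BPP net.

\begin{theorem}\label{thm:bpp}
An FSA for $\Lang\up$ with at most $c^{\ell(\ell+1)}$ states can be constructed in time $2^{O(n^3)}$.
\end{theorem}

Only the count of the closures has to change.
Each token of the final marking descends from at most one initial token, so few initial tokens matter.

\begin{lemma}\label{lem:bpp}
If $\sigma$ covers from a marking $M$, then $\sigma\in U(K)$ for some marking $K\le M$ with $\tc(K)\le\tc(M_f)$.
\end{lemma}

\begin{proof}
We use induction on $|\sigma|$.
For $\sigma=\varepsilon$, take $K=M_f$.
Let $\sigma=t\sigma'$ and $M\fire{t}M'$, and let $K'\le M'$ be the marking obtained for $\sigma'$.
Put $R(p)=\max(0,K'(p)-F(t,p))$. Then $R(p)\le M(p)-F(p,t)$ for all $p$.
If $R=K'$, take $K=K'$: we have $K\le M$, and $\sigma\in U(K)$ because $\sigma'\preceq\sigma$.
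Otherwise $\tc(R)<\tc(K')$, and we take $K(p)=R(p)+F(p,t)$.
Then $K\le M$, and $\tc(K)\le\tc(R)+1\le\tc(K')$ because $N$ is a BPP net.
Firing $t$ from $K$ yields a marking that is at least $K'$, so $t\sigma'\in U(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bpp}]
For a marking $M$, let $\widehat M(p)=\min(M(p),\ell m)$.
Since $\tc(M_f)\le\ell m$, the marking $K$ in Lemma~\ref{lem:bpp} satisfies $K\le\widehat M\le M$.
Thus $U(M)=U(\widehat M)$, and the markings have at most $c^\ell$ different closures.
By Lemma~\ref{lem:distinct}, the sequences minimal for $M_0$ have length less than $c^\ell$.
Lemma~\ref{lem:fsa} yields an FSA with $(mc^\ell+1)^\ell\le c^{\ell(\ell+1)}\le 2^{2n^2(n+1)}$ states within the stated time.
\end{proof}

\paragraph*{Lower Bound}
As observed in~\cite{AMMS}, the binary encoding alone forces exponential size.
Let a single transition labeled $a$ move a token from $p$ to $q$, let $M_0$ consist of $2^h$ tokens on $p$, and let $M_f$ consist of $2^h$ tokens on $q$.
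The instance has size $O(h+1)$ and language $\{a^{2^h}\}$, so its upward closure needs more than $2^h$ states.

\section{Conclusion}

Both upper bounds on upward closures from~\cite{AMMS} follow from one principle: a minimal covering sequence is shorter than the number of closures.
For Petri nets, this number is bounded by choosing for each closure a representative with as few finite entries as possible.
For BPP nets, it is bounded by truncating markings.

The distinctness of the closures in Lemma~\ref{lem:distinct} holds in every transition system.
It would be interesting to know for which extensions of Petri nets the closures can be counted as easily.

\begin{thebibliography}{99}

\bibitem{AMMS}
M.~F. Atig, R.~Meyer, S.~Muskalla, and P.~Saivasan.
On the upward/downward closures of Petri nets.
In \emph{MFCS}, volume 83 of LIPIcs, pages 49:1--49:14, 2017.
Full version: arXiv:1701.02927.

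\bibitem{CGOSZ}
W.~Czerwi\'nski, R.~Guttenberg, {\L}.~Orlikowski, H.~Sinclair-Banks, and Y.~Zheng.
Exploring VASS parameterised by geometric dimension.
In \emph{ICALP}, volume 374 of LIPIcs, 2026. arXiv:2602.15483.

\bibitem{Haines}
L.~H. Haines.
On free monoids partially ordered by embedding.
\emph{J. Combinatorial Theory}, 6:94--98, 1969.

\bibitem{Higman}
G.~Higman.
Ordering by divisibility in abstract algebras.
\emph{Proc. London Math. Soc.} (3), 2:326--336, 1952.

\bibitem{KMSSW}
M.~K\"unnemann, F.~Mazowiecki, L.~Sch\"utze, H.~Sinclair-Banks, and K.~W\k{e}grzycki.
Coverability in VASS revisited: Improving Rackoff's bounds to obtain conditional optimality.
\emph{J. ACM}, 72(5):33:1--33:27, 2025. arXiv:2305.01581.

\bibitem{LS}
R.~Lazi\'c and S.~Schmitz.
The ideal view on Rackoff's coverability technique.
\emph{Information and Computation}, 277, 2021.

\bibitem{Leroux}
J.~Leroux.
Vector addition system reversible reachability problem.
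\emph{Logical Methods in Computer Science}, 9(1:05), 2013.

\bibitem{LPS}
J.~Leroux, M.~Praveen, and G.~Sutre.
A relational trace logic for vector addition systems with application to context-freeness.
In \emph{CONCUR}, 2013.

\bibitem{Lipton}
R.~J. Lipton.
The reachability problem requires exponential space.
Technical Report 62, Yale University, 1976.

\bibitem{MM}
E.~W. Mayr and A.~R. Meyer.
The complexity of the word problems for commutative semigroups and polynomial ideals.
\emph{Advances in Mathematics}, 46(3):305--329, 1982.

\bibitem{Rackoff}
C.~Rackoff.
The covering and boundedness problems for vector addition systems.
\emph{Theoretical Computer Science}, 6:223--231, 1978.

\bibitem{SS}
S.~Schmitz and L.~Sch\"utze.
On the length of strongly monotone descending chains over $\N^d$.
In \emph{ICALP}, 2024. arXiv:2310.02847.

\end{thebibliography}

\end{document}
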